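\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\title{A short proof that graphs with geometric property (T)\\ have many short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\H}{\mathcal H}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ccs}{\mathbb C_{\mathrm{cs}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\maketitle

\begin{abstract}
Winkel proved that in a sequence of graphs with geometric property (T), the cycles of bounded length span a space of dimension at least proportional to the number of vertices.
We give a short proof, which shows more: these cycles span almost the entire cycle space.
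We also give a short proof of his theorem that geometric property (T) passes to approximately isomorphic expanders, with an explicit spectral gap.
\end{abstract}

\section{Introduction}

Throughout, a \emph{graph sequence} $X=(X_n)$ consists of finite, simple, connected graphs whose degrees are bounded by a common constant $d$, with $|V(X_n)|\to\infty$.
We write $V(X)$ for the disjoint union of the vertex sets and $L^2X$ for the Hilbert space of square-summable functions on it.
The \emph{Laplacian} is given by
\[(\Delta_X\xi)(x)=\sum_{y\sim x}\bigl(\xi(x)-\xi(y)\bigr).\]
We call $X$ an \emph{expander} if $\sigma(\Delta_X)\subseteq\{0\}\cup[h,\infty)$ for some $h>0$.

An operator $T\in B(L^2X)$ has \emph{propagation at most $r$} if $T_{xy}=0$ unless $x$ and $y$ lie in the same graph $X_n$, at distance at most $r$.
The operators of finite propagation form a $*$-algebra $\Ccs[X]$, the algebraic uniform Roe algebra.
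A \emph{representation} is a unital $*$-homomorphism $\pi\colon\Ccs[X]\to B(\H)$, where $\H$ is a Hilbert space.
We write $\sigma_{\max}(T)$ for the spectrum of $T$ in the maximal $C^*$-completion of $\Ccs[X]$.
It is the union of the spectra of $\pi(T)$ over all representations $\pi$.

\begin{definition}[\cite{WY12,WY14}]
A graph sequence $X$ has \emph{geometric property (T)}, with \emph{gap} $\gamma>0$, if $\sigma_{\max}(\Delta_X)\subseteq\{0\}\cup[\gamma,\infty)$.
\end{definition}

Willett and Yu \cite{WY12} showed that the girth of such a sequence cannot tend to infinity.
Winkel \cite{Win24} strengthened this by counting independent short cycles, using the following spaces.

\begin{definition}[\cite{Elek07}]
For a finite connected graph $G=(V,E)$, let $\mathbb R[E]$ be the space of real functions $\rho$ on oriented edges with $\rho(y,x)=-\rho(x,y)$.
We identify an oriented cycle with the function equal to $1$ on its oriented edges, $-1$ on their reverses, and $0$ elsewhere.
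The span of all cycles is denoted by $Z(G)$, and the span of those of length at most $R$ by $Z_R(G)$.
\end{definition}

Recall that $\dim Z(G)=|E|-|V|+1$.
Using complex coefficients would change none of the dimensions.
Our goal is the main theorem of \cite{Win24}, which we obtain with an explicit constant.

\begin{theorem}\label{thm-many}
Let $X$ be a graph sequence with geometric property (T).
Then there exist $R>0$ and $\epsilon>0$ with
\[\dim Z_R(X_n)\geq\epsilon|V(X_n)|\]
for all sufficiently large $n$.
If the gap is $\gamma$ and the degrees are at most $d$, then $\epsilon$ can be any positive number below $\gamma/(2d)$.
\end{theorem}

The full cycle space of an expander has linear dimension for elementary reasons.
Theorem \ref{thm-many} therefore follows from a stronger statement, which turns out to be easier to prove.

\begin{theorem}\label{thm-almost-all}
Let $X$ be a graph sequence with geometric property (T).
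For every $\delta>0$ there exists $R$ such that, for all $n$,
\[\dim Z(X_n)-\dim Z_R(X_n)\leq\delta|V(X_n)|.\]
\end{theorem}

From \cite{Win24} we take the idea of twisting the Laplacian by a function $\rho$ on the edges, passing to an ultraproduct, and testing on constant vectors.
The simplification is in the choice of $\rho$.
Winkel deletes edges to destroy the short cycles, shows that the remaining graph has many edges that are not bridges, builds $\rho$ there from a random sum of cycles and Euler tours, and extends it over the deleted edges.
The extension is not controlled, which leads to separate estimates on three classes of vertices and a hierarchy of constants.
We take for $\rho$ a vector of maximal length in the intersection of a small cube with $Z\cap Z_R^\perp$.
No edges are deleted, and one Taylor estimate holds at every vertex.

Exponentiating a cocycle to contradict property (T) goes back to Delorme \cite{Del77}.
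Theorem \ref{thm-almost-all} is a finite counterpart of the vanishing of the first $L^2$-Betti number of Kazhdan groups \cite{BV97}; see \cite{Ana05} for cohomology vanishing for measured groupoids.
We use the spectral gap in the form $\Delta^2\geq\gamma\Delta$, familiar from Ozawa \cite{Oza16} and, for Roe algebras, Toyota \cite{Toy23}.
None of the theorems of these papers is needed.

The second theorem of \cite{Win24} concerns small modifications of a graph sequence.

\begin{definition}[\cite{Win24}]
Graph sequences $X$ and $Y$ are \emph{approximately isomorphic} if there are graphs $W_n$, embedded as subgraphs in both $X_n$ and $Y_n$, that contain a proportion tending to $1$ of the vertices and of the edges of each.
\end{definition}

\begin{theorem}\label{thm-stable}
Let $X$ and $Y$ be approximately isomorphic graph sequences.
If $X$ has geometric property (T) with gap $\gamma$, and $\sigma(\Delta_Y)\subseteq\{0\}\cup[h,\infty)$ with $h>0$, then $Y$ has geometric property (T) with gap $\min(\gamma,h)$.
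\end{theorem}

Alekseev and Drigalla \cite{AD25} gave another route to Winkel's result, which separates the finite part, the part of density zero and the core of the coarse groupoid.
Their argument still uses the estimate \cite[Proposition 3.1]{Win24}, whose proof rests on the Hahn--Banach and Goldstine theorems.
We use the same three parts, but replace that estimate by an explicit sum of squares.

Theorems \ref{thm-many} and \ref{thm-almost-all} are proved in Section \ref{sec-cycles}, and Theorem \ref{thm-stable} in Section \ref{sec-changes}.
The two sections are independent, and neither uses a result of \cite{Win24}.

\section{Short cycles span almost all of the cycle space}\label{sec-cycles}

Let $G=(V,E)$ be a finite connected graph.
We give $\mathbb R[E]$ the inner product $\sum_{e\in E}\rho(e)\rho'(e)$, in which each edge is counted once.
Two facts will be used.
\begin{itemize}
\item If $\rho\in Z(G)$, then $\sum_{y\sim x}\rho(x,y)=0$ at every vertex $x$, since this holds for a cycle.
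\item If $\rho\in Z_R(G)^\perp$, then $\rho$ sums to zero along every closed walk of length at most $R$.
Indeed, such a walk decomposes into cycles of length at most $R$ and edges traversed once in each direction.
\end{itemize}
For $\rho\in\mathbb R[E]$, the \emph{twisted Laplacian} on $L^2G$ is
\[(\Delta_\rho\xi)(x)=\sum_{y\sim x}\bigl(\xi(x)-e^{i\rho(x,y)}\xi(y)\bigr).\]
The first lemma is our only use of representations other than the standard one.
The construction in its proof is Winkel's.

\begin{lemma}\label{lem-twist}
Let $X$ have geometric property (T) with gap $\gamma$, and let $a,b\geq0$.
Suppose that for every $R\in\mathbb N$ there are a graph $G_R$ among the $X_n$, a function $\rho_R\in Z_R(G_R)^\perp$ and a unit vector $\xi_R\in L^2G_R$ with
\[\langle\Delta_{\rho_R}\xi_R,\xi_R\rangle\geq a\qquad\text{and}\qquad\norm{\Delta_{\rho_R}\xi_R}\leq b.\]
Then $\gamma a\leq b^2$.
\end{lemma}

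\begin{proof}
For vertices $x,y$ of $G_R$, let $\rho_R(x,y)$ be the sum of $\rho_R$ along a chosen shortest path from $x$ to $y$.
For $T\in\Ccs[X]$, define an operator on $L^2G_R$ by
\[\pi_R(T)_{xy}=e^{i\rho_R(x,y)}T_{xy}.\]
Then $\pi_R$ is linear and unital, and $\pi_R(\Delta_X)=\Delta_{\rho_R}$.

Let $S$ and $T$ have propagation at most $r$.
Each row and column of $\pi_R(T)$ has at most $(d+1)^r$ nonzero entries, so $\norm{\pi_R(T)}\leq(d+1)^r\norm T$ for all $R$.
If $R\geq4r$, and $x$ and $z$ are within distance $r$ of $y$, then summing $\rho_R$ along closed walks gives
\[\rho_R(x,y)+\rho_R(y,z)=\rho_R(x,z),\qquad\rho_R(y,x)=-\rho_R(x,y).\]
Thus $\pi_R(ST)=\pi_R(S)\pi_R(T)$ and $\pi_R(T^*)=\pi_R(T)^*$ for $R\geq4r$.

It follows that the $\pi_R$ define a representation $\pi$ on the ultraproduct of the Hilbert spaces $L^2G_R$ along a free ultrafilter on $\mathbb N$.
The spectrum of $\pi(\Delta_X)$ lies in $\{0\}\cup[\gamma,\infty)$, so $\gamma\pi(\Delta_X)\leq\pi(\Delta_X)^2$.
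For the vector $\xi=(\xi_R)$ we obtain
\[\gamma a\leq\gamma\langle\pi(\Delta_X)\xi,\xi\rangle\leq\norm{\pi(\Delta_X)\xi}^2\leq b^2.\qedhere\]
\end{proof}

The functions $\rho_R$ will come from a standard fact about sections of a cube, known in Banach space theory as a lemma of V.~Milman.

\begin{lemma}\label{lem-cube}
Let $t>0$.
Every subspace $H\subseteq\mathbb R[E]$ contains a function $\rho$ with $|\rho(e)|\leq t$ on all edges, and with equality on at least $\dim H$ edges.
\end{lemma}

\begin{proof}
Choose $\rho$ of maximal norm in the compact set $K=\{\rho\in H: |\rho(e)|\leq t\text{ for all }e\}$.
If equality holds on fewer than $\dim H$ edges, some nonzero $\rho'\in H$ vanishes on all of them.
For small $s>0$, both $\rho+s\rho'$ and $\rho-s\rho'$ lie in $K$.
One of them is longer than $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-almost-all}]
Suppose the statement fails for some $\delta>0$.
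Then for every $R$ there is a graph $G_R=(V_R,E_R)$ among the $X_n$ for which
\[H_R=Z(G_R)\cap Z_R(G_R)^\perp\]
has dimension greater than $\delta|V_R|$.
Fix $t>0$, and let $\rho_R\in H_R$ be given by Lemma \ref{lem-cube}.
Let $\xi_R$ be the constant function $|V_R|^{-1/2}$.
Combining the two orientations of each edge, we get
\[\langle\Delta_{\rho_R}\xi_R,\xi_R\rangle=\frac1{|V_R|}\sum_{e\in E_R}2\bigl(1-\cos\rho_R(e)\bigr)\geq2\delta(1-\cos t).\]
On the other hand, $\sum_{y\sim x}\rho_R(x,y)=0$, and $|1+is-e^{is}|\leq s^2/2$ for real $s$.
So at every vertex $x$,
\[\Bigl|\sum_{y\sim x}\bigl(1-e^{i\rho_R(x,y)}\bigr)\Bigr|=\Bigl|\sum_{y\sim x}\bigl(1+i\rho_R(x,y)-e^{i\rho_R(x,y)}\bigr)\Bigr|\leq\frac{dt^2}2,\]
and hence $\norm{\Delta_{\rho_R}\xi_R}\leq dt^2/2$.
Lemma \ref{lem-twist} now gives
\[2\gamma\delta(1-\cos t)\leq\frac{d^2t^4}4.\]
This holds for every $t>0$.
Dividing by $t^2$ and letting $t\to0$ yields $\gamma\delta\leq0$, a contradiction.
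\end{proof}

It remains to bound $\dim Z(X_n)$ from below.
We use the classical fact that a tree of bounded degree has a balanced edge.

\begin{lemma}\label{lem-tree}
Let $G$ be a connected graph with $N\geq2$ vertices and degrees at most $d$.
If the positive eigenvalues of its Laplacian $\Delta_G$ are at least $\gamma>0$, then
\[\dim Z(G)\geq\frac{\gamma(N-1)}{2d}-1.\]
\end{lemma}

\begin{proof}
Take a spanning tree.
Some edge splits it into two parts with at least $(N-1)/d$ vertices each.
Otherwise, direct every edge of the tree away from a part with fewer vertices than this.
There are only $N-1$ edges, so some vertex has no outgoing edge.
The at most $d$ branches at that vertex then contain fewer than $N-1$ vertices in total, which is false.

Let $A$ be the smaller of the two parts.
The number of edges of $G$ leaving $A$ is
\[\langle\Delta_G1_A,1_A\rangle\geq\gamma|A|\Bigl(1-\frac{|A|}N\Bigr)\geq\frac{\gamma(N-1)}{2d}.\]
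Only one of them belongs to the tree, and $\dim Z(G)$ is the number of edges outside the tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-many}]
Let $0<\epsilon<\gamma/(2d)$, and choose $\delta>0$ with $\epsilon+\delta<\gamma/(2d)$.
Restriction to $L^2X_n$ is a representation, so the positive eigenvalues of $\Delta_{X_n}$ are at least $\gamma$.
By Lemma \ref{lem-tree}, $\dim Z(X_n)\geq(\epsilon+\delta)|V(X_n)|$ for all large $n$.
With $R$ as in Theorem \ref{thm-almost-all}, it follows that $\dim Z_R(X_n)\geq\epsilon|V(X_n)|$ for these $n$.
\end{proof}

\begin{remark}
Elek \cite{Elek07} introduced the invariant
\[\beta_{\mathbb R}(X)=\inf_R\,\liminf_n\frac{|E(X_n)|-\dim Z_R(X_n)}{|V(X_n)|}-1\]
and showed that the combinatorial cost of $X$ is at least $1+\beta_{\mathbb R}(X)$.
By Theorem \ref{thm-almost-all}, geometric property (T) forces $\beta_{\mathbb R}(X)=0$.
This is consistent with a positive answer to the question in \cite{Win24} of whether such sequences have cost $1$, but does not settle it.
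\end{remark}

\section{Stability under small modifications}\label{sec-changes}

For $F\subseteq V(Y)$, let $P_F\in\Ccs[Y]$ be the projection onto the functions supported in $F$.
The next proposition says that a lower bound for the Laplacian on $F$ holds in every representation once it holds in the standard one.
The identity behind it is the usual ground state transform.

\begin{proposition}\label{prop-dirichlet}
Let $Y$ be a graph sequence, $F\subseteq V(Y)$ and $c\geq0$.
If $P_F\Delta_YP_F\geq cP_F$ on $L^2Y$, then $\pi(P_F\Delta_YP_F)\geq c\,\pi(P_F)$ for every representation $\pi$ of $\Ccs[Y]$.
\end{proposition}

\begin{proof}
Each component $C$ of the subgraph induced on $F$ is finite.
The Perron--Frobenius theorem, applied to $dP_C-P_C\Delta_YP_C$ on $L^2C$, gives a strictly positive eigenvector of $P_C\Delta_YP_C$ on $C$.
Its eigenvalue is at least $c$ by assumption.
Taking all components together, we get functions $f>0$ and $\lambda\geq c$ on $F$ with
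\[\lambda(x)+\sum_{y\in F,\;y\sim x}\frac{f(y)}{f(x)}=\deg(x)\qquad(x\in F).\]
In particular, $\lambda$ and all the ratios in this sum are at most $d$.
For an edge $e=\{x,y\}$ inside $F$, let $A_e$ act on the coordinates $x,y$ by the positive semidefinite matrix
\[\begin{pmatrix}f(y)/f(x)&-1\\-1&f(x)/f(y)\end{pmatrix},\]
and by zero on the other coordinates.
Let $M$ be multiplication by $\lambda-c$ on $F$ and by zero elsewhere.
Comparing entries shows that
\[P_F\Delta_YP_F-cP_F=M+\sum_eA_e.\]
A greedy colouring divides the edges into at most $2d$ matchings.
The sum of the $A_e$ over one matching is bounded, positive and block diagonal, so its square root has propagation at most $1$.
The same is true of $M$.
The right-hand side is therefore a finite sum of squares of self-adjoint elements of $\Ccs[Y]$, and its image under $\pi$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
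Call $F\subseteq V(Y)$ \emph{negligible} if $|F\cap V(Y_n)|/|V(Y_n)|\to0$.
Finite unions and $r$-neighbourhoods of negligible sets are negligible.
Let $\pi$ be a representation of $\Ccs[Y]$ on $\H$, and put
\[\H_0=\overline{\bigcup_{F\text{ finite}}\pi(P_F)\H},\qquad\H_1=\overline{\bigcup_{F\text{ negligible}}\pi(P_F)\H}.\]
If $T$ has propagation at most $r$ and $F'$ is the $r$-neighbourhood of $F$, then $TP_F=P_{F'}TP_F$.
So $\H_0\subseteq\H_1$ are invariant subspaces.
We show that $\pi(\Delta_Y)$ has no spectrum in $(0,\min(\gamma,h))$ on each of $\H_0$, $\H_1\ominus\H_0$ and $\H_1^\perp$.
In each case we write $\pi$ for the restricted representation.

The space $\H_0$ is the orthogonal sum of the spaces $\pi(P_{V(Y_n)})\H$.
On the $n$th of these, $\pi$ factors through the matrix algebra $B(L^2Y_n)$.
Hence the spectrum on $\H_0$ lies in $\{0\}\cup[h,\infty)$.

On $\H_1\ominus\H_0$, the vectors $v$ with $v=\pi(P_F)v$ for some negligible $F$ are dense.
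Take such $v$ and $F$, and let $0<\epsilon<1$.
Removing finitely many vertices from $F$ does not change $\pi(P_F)$, so we may assume that $|F\cap V(Y_n)|\leq\epsilon|V(Y_n)|$ for all $n$.
If $\xi$ is supported in $F\cap V(Y_n)$, then by Cauchy--Schwarz its projection onto the constants on $Y_n$ has squared norm at most $\epsilon\norm\xi^2$.
Thus $P_F\Delta_YP_F\geq(1-\epsilon)hP_F$ on $L^2Y$, and Proposition \ref{prop-dirichlet} gives $\langle\pi(\Delta_Y)v,v\rangle\geq(1-\epsilon)h\norm v^2$.
Letting $\epsilon\to0$, we find that $\pi(\Delta_Y)\geq h$ on this subspace.

On $\H_1^\perp$ we have $\pi(P_F)=0$ for every negligible $F$.
We use this to turn $\pi$ into a representation of $\Ccs[X]$.
Let $W=(W_n)$ be the common subgraphs, and call a vertex of $W$ \emph{good} if it has the same degree in $W$, $X$ and $Y$.
Let $U_r$ be the set of vertices of $W$ whose $r$-ball in $W$ contains only good vertices, and put $Q_r=P_{U_r}$.
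Every vertex of $W$ that is not good meets an edge of $X$ or $Y$ outside $W$, so these vertices form a negligible set.
Hence $V(Y)\setminus U_r$ is negligible, and $\pi(Q_r)=1$.

The walks of length at most $r$ starting in $U_r$ are the same in $X$, $W$ and $Y$.
So if $T\in\Ccs[X]$ has propagation at most $r$, the matrix $Q_rT$ is supported on $V(W)\times V(W)$ and can be read as an element of $\Ccs[Y]$.
Set
\[\pi'(T)=\pi(Q_rT).\]
Increasing $r$ does not change this operator, so $\pi'$ is well defined, linear and unital.
The $r$-neighbourhood of $U_{2r}$ lies in $U_r$.
For $S$ and $T$ of propagation at most $r$, we therefore have
\[Q_{2r}ST=(Q_{2r}S)(Q_rT),\qquad Q_{2r}T^*=Q_{2r}(Q_rT)^*.\]
Applying $\pi$ shows that $\pi'$ is a representation.
Finally, $Q_1\Delta_X=Q_1\Delta_Y$, so $\pi(\Delta_Y)=\pi'(\Delta_X)$.
The spectrum of this operator lies in $\{0\}\cup[\gamma,\infty)$, because $X$ has geometric property (T) with gap $\gamma$.
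\end{proof}

\begin{remark}
Winkel \cite{Win24} uses this stability to construct a sequence with geometric property (T) by attaching trees of growing depth, along their leaves, to a given sequence with that property.
The root of each tree lies on a cycle, but for fixed $R$ it eventually lies on no cycle of length at most $R$.
So $Z_R(X_n)\neq Z(X_n)$ for large $n$, and one cannot take $\delta=0$ in Theorem \ref{thm-almost-all}.
\end{remark}

\end{document}
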